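# A short proof of the HVZ theorem for Brown–Ravenhall operators with symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morozov determined the essential spectrum of the $N$-particle Brown–Ravenhall operator in every sector of rotation–reflection and permutation symmetry. We give a short, self-contained proof under slightly weaker hypotheses. It uses two operations on the centroid of a cluster, both of which respect the symmetries. A dilation shows that the cluster spectrum has no gaps, and the free Schrödinger evolution carries the cluster to infinity.

## 1. Previous results and what is new

The essential spectrum of the one-particle Brown–Ravenhall operator was found by Evans, Perry and Siedentop [3]. HVZ theorems for atoms were proved by Jakubassa-Amundsen [5] and by Morozov and Vugalter [10]. Morozov [9, Theorem 6] proved the general result. It allows different masses, matrix potentials of either sign, and arbitrary irreducible representations of the rotation–reflection and permutation groups. His is the only proof of this statement that I know.

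Matte and Stockmeyer [8] treat projections that contain the external field, for repelling electrons in the antisymmetric sector. For the kinetic energy $\sqrt{p^2+m^2}$ without projections, see Lewis, Siedentop and Vugalter [7]. Arbitrary permutation types in that model are treated in Zhislin's announcement [13] and in [1, Appendix A]. A general $C^*$-algebraic approach to essential spectra is developed in [4].

The contribution of this paper is a simpler proof of Morozov's full theorem. The two proofs compare as follows.

| Step | In [9] | Here |
|---|---|---|
| Commutators | Bessel-function kernel and a singular integral estimate from [10] (Lemmas 8, 10, 11) | Lipschitz continuity of the symbol |
| Lower bound | Conical partition of unity and a momentum estimate from [10] (Lemmas 12, 13) | Products of radial cutoffs and Rellich's theorem |
| No gaps | Direct integral, fibre operators and continuity of their lowest energy (Proposition 14, Lemma 15) | One dilated trial function |
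| Separating the clusters | Wave packets built from fibrewise generating subspaces, with density bounds (Lemmas 16, 18, 20, 21) | Free evolution of one vector |

The last two rows are the main simplification: no fibre operators appear. As a by-product, the potentials need only be locally integrable, whereas [9] assumes that they are locally square integrable.

Several ideas are borrowed. Geometric localization goes back to Zhislin; see Enss [2] and Simon [11]. Estimating commutators by expanding a cutoff in plane waves is standard. Separating clusters by a free evolution comes from scattering theory. The use of the *modulus* of the cluster momentum is Morozov's. The character computation (9) is the one in [9, Lemma 21], where the strategy of Jörgens and Weidmann [6] is followed.

We use only textbook facts: closed forms, the spectral theorem, Weyl's criterion, Rellich's theorem, the free Schrödinger kernel, and isotypic decompositions for compact groups.

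## 2. The theorem

### Operators

Let $L^2=L^2(\mathbb R^{3N};(\mathbb C^4)^{\otimes N})$ and $p=-i\nabla$. The Sobolev spaces $H^{\pm1/2}$ carry the norms $\|u\|_\pm=\|(1+|p|)^{\pm1/2}u\|$. We write $\langle\cdot,\cdot\rangle$ both for the inner product and for the pairing of these two spaces, and $\|\cdot\|_{+\to-}$ for the operator norm from $H^{1/2}$ to $H^{-1/2}$.

Given masses $m_n>0$, put
$$
T_n=\alpha_n\cdot p_n+\beta_nm_n,\qquad T=\sum_{n=1}^NT_n,\qquad
\Lambda=\prod_{n=1}^N\frac12\Big(1+\frac{T_n}{\sqrt{p_n^2+m_n^2}}\Big),\qquad \mathfrak H=\Lambda L^2 .
$$
Here $\alpha_n,\beta_n$ are the Dirac matrices of particle $n$. Both $T$ and the orthogonal projection $\Lambda$ are Fourier multipliers. Their symbols have bounded gradients, so they are Lipschitz.

Let $V_n(x_n)$ and $U_{nj}(x_n-x_j)$ be locally integrable Hermitian matrix potentials acting on the indicated particles, with one $U_{nj}$ for each unordered pair. For $Z\subset\{1,\dots,N\}$, the set of particles that escape, put
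$$
A=T+\sum_nV_n+\sum_{n<j}U_{nj},\qquad
I_Z=\sum_{n\in Z}V_n+\sum_{n\in Z,\ j\notin Z}U_{nj},\qquad A_Z=A-I_Z .
$$

### Symmetries

Let $\Gamma$ be a compact group acting continuously on one-particle spinors by $u(x)\mapsto s_\gamma u(o_\gamma^{-1}x)$, with $s_\gamma\in U(4)$ and $o_\gamma\in O(3)$. We assume that its simultaneous action on all particles commutes with every $T_n$, $V_n$ and $U_{nj}$. This covers the rotation–reflection group of [9] with the usual conventions [12]: one passes to the double cover, and inversion acts with the matrix $\beta$.

Let $\Pi$ be the group generated by the transpositions of identical particles. Conjugation by $\pi\in\Pi$ permutes the $T_n$, $V_n$ and $U_{nj}$ according to their indices.

Fix irreducible representations $D$ of $\Gamma$ and $E$ of $\Pi$, with characters $\xi_D$ and $\xi_E$. Identifying group elements with the operators they induce, the isotypic projections are
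$$
P^D=\dim D\int_\Gamma\overline{\xi_D(\gamma)}\,\gamma\,d\gamma,\qquad
P^E=\frac{\dim E}{|\Pi|}\sum_{\pi\in\Pi}\overline{\xi_E(\pi)}\,\pi .
$$
They commute with each other and with $A$, $\Lambda$ and $|p|$. Put $P=P^DP^E$, and assume $P\mathfrak H\ne0$.

The operators $A_Z$, $\Lambda$ and $|p|$ commute with the group
$$
G_Z=\Gamma\times\Gamma\times\Pi_Z,\qquad \Pi_Z=\{\pi\in\Pi:\pi Z=Z\},
$$
where the two copies of $\Gamma$ act on the particles in $Z^c$ and in $Z$ respectively. Let $\mathfrak H=\bigoplus_\tau\mathfrak H_{Z,\tau}$ be the isotypic decomposition under $G_Z$. Each irreducible representation $\tau$ is an outer tensor product $D_1\otimes D_2\otimes E'$.

Call $(Z,\tau)$ a **channel** if $Z\ne\emptyset$ and $P\mathfrak H_{Z,\tau}\neq0$. For every $Z\ne\emptyset$ this definition gives
$$
P\mathfrak H\subset\bigoplus_{\tau:\ (Z,\tau)\text{ is a channel}}\mathfrak H_{Z,\tau}.\tag{1}
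$$
In particular, channels exist.

### Hypotheses

**(H1)** Every $A_Z$, including $A_\emptyset=A$, extends from $C_c^\infty$ to a bounded operator $H^{1/2}\to H^{-1/2}$.

**(H2)** As $R\to\infty$, the operators $V_n1_{\{|x_n|>R\}}$ and $U_{nj}1_{\{|x_n-x_j|>R\}}$ tend to zero in norm from $H^{1/2}$ to $L^2$.

**(H3)** There are $c,C>0$ such that $\langle u,Au\rangle\ge c\|u\|_+^2-C\|u\|^2$ on $P\mathfrak H\cap H^{1/2}$. For every channel the same holds for $A_Z$ on $\mathfrak H_{Z,\tau}\cap H^{1/2}$, with constants that may depend on the channel.

The forms in (H3) are closed and bounded below. They define the Brown–Ravenhall operator $B$ in $P\mathfrak H$ and the channel operators $B_{Z,\tau}$ in $\mathfrak H_{Z,\tau}$. Since the relevant isotypic projections commute with $A$ and $A_Z$, we have, in $H^{-1/2}$,
$$
Bu=\Lambda Au\quad(u\in\operatorname{Dom}B),\qquad
B_{Z,\tau}u=\Lambda A_Zu\quad(u\in\operatorname{Dom}B_{Z,\tau}).\tag{2}
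$$

**Theorem.** *Under* (H1)–(H3),
$$
\sigma_{\rm ess}(B)=[\varkappa,\infty),\qquad\text{where}\qquad
\varkappa=\inf_{\text{channels }(Z,\tau)}\ \inf\sigma(B_{Z,\tau}).
$$

### Why this contains Theorem 6 of [9]

Morozov's decomposition $(Z_1,Z_2)$ is our $(Z^c,Z)$, and his $\mathcal H_N^{D,E}$ is our $B$. His Assumptions 1, 5 and 2 give (H1), (H2) and (H3) respectively: apply them in the variables concerned and integrate over the others. For (H3), note that on $\mathfrak H$ we have $T=\sum_n\sqrt{p_n^2+m_n^2}\ge c(1+|p|)$. As in his Remark 7, (H3) is required only in the sectors that occur in the statement. His Assumption 4 implies local integrability.

The group $\Pi_Z$ is the product of the permutation groups of the two clusters, so $E'=E_1\otimes E_2$. In his notation,
$$
\mathfrak H_{Z,\tau}=\mathfrak H_{Z,1}^{D_1,E_1}\otimes\mathfrak H_{Z,2}^{D_2,E_2}.
$$
His relation $(D_1,E_1;D_2,E_2)\prec_Z(D,E)$ says that this summand is needed to contain $P\mathfrak H$. This means exactly that $(Z,\tau)$ is a channel.

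Finally, $\inf\sigma(B_{Z,\tau})$ is the sum $\varkappa_1+\varkappa_2$ of the lowest energies of the two clusters. Fubini's theorem gives "$\geq$", and product trial functions give "$\leq$". If $Z^c=\emptyset$, the first factor is absent and the only channel space is $P\mathfrak H$. Hence $\varkappa$ is his $\varkappa(D,E)$.

## 3. There is no essential spectrum below $\varkappa$

Fix a smooth radial function $\theta:\mathbb R^3\to[0,1]$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. For $R\ge1$ and every $Z$, define
$$
\chi_{Z,R}(x)=\prod_{j\notin Z}\theta\Big(\frac{x_j}{R}\Big)\prod_{n\in Z}\Big(1-\theta\Big(\frac{x_n}{3R}\Big)\Big).
$$
Multiplication by $\chi_{Z,R}$ commutes with $G_Z$, and $\chi_{Z,R}\chi_{Z',R}=0$ for $Z\ne Z'$. Moreover,
$$
\sum_{l=0}^N\sum_Z\chi_{Z,6^lR}^2\ge1.\tag{3}
$$
Indeed, given $x$, one of the $N+1$ intervals $(6^lR,6^{l+1}R)$ contains none of the $N$ numbers $|x_n|$. For this $l$ and $Z=\{n:|x_n|\ge6^{l+1}R\}$, we have $\chi_{Z,6^lR}(x)=1$.

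**Lemma 1.** *Write $\chi=\chi_{Z,R}$ and let $a\in\mathbb R$. As $R\to\infty$,*
$$
\|I_Z\chi\|_{+\to-}\to0,\tag{4}
$$
$$
\|\Lambda(A_Z-a)\Lambda\chi-\chi\Lambda(A-a)\Lambda\|_{+\to-}\to0.\tag{5}
$$

*Proof.* Where $\chi\ne0$, we have $|x_n|>3R$ and $|x_n-x_j|>R$ for all $n\in Z$ and $j\notin Z$. So (4) follows from (H2).

Each factor of $\chi_{Z,1}$ is a Schwartz function of one particle, or $1$ minus such a function. Hence $\chi(x)=\int e^{ik\cdot x/R}\,d\mu(k)$, where the complex measure $\mu$ is independent of $R$ and all moments of $|\mu|$ are finite. Multiplication by $e^{ik\cdot x/R}$ has norm at most $(1+|k|)^{1/2}$ on $H^{\pm1/2}$, so $\chi$ is bounded on these spaces. For $F=T$ or $F=\Lambda$,
$$
[F,\chi]=\int e^{ik\cdot x/R}\big(F(p+k/R)-F(p)\big)\,d\mu(k).
$$
The difference of symbols is bounded by $C|k|/R$. Thus $[F,\chi]$ has norm $O(1/R)$ on each of $H^{\pm1/2}$.

The potentials commute with $\chi$, so the operator in (5) equals
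$$
\Lambda(A_Z-a)[\Lambda,\chi]+\Lambda\big([T,\chi]-I_Z\chi\big)\Lambda+[\Lambda,\chi](A-a)\Lambda .
$$
Each term tends to zero, by the commutator bound, (H1) and (4). ∎

**Proof that $\sigma_{\rm ess}(B)\subset[\varkappa,\infty)$.** Suppose that $\lambda\in\sigma_{\rm ess}(B)$ and $\lambda<\varkappa$. By Weyl's criterion there are unit vectors $\psi_i\in\operatorname{Dom}B$ with $\psi_i\rightharpoonup0$ and $(B-\lambda)\psi_i\to0$. By (H3) they are bounded in $H^{1/2}$.

Let $Z\ne\emptyset$ and $\chi=\chi_{Z,R}$. Since $\Lambda\chi$ commutes with $G_Z$, the vector $\Lambda\chi\psi_i$ lies in the sum on the right of (1). The summands are orthogonal in $H^{1/2}$ and for the form of $A_Z$, so this form is at least $\varkappa$ on the sum. By (5) and (2),
$$
0\le\langle\chi\psi_i,\Lambda(A_Z-\varkappa)\Lambda\chi\psi_i\rangle
\le\langle\chi\psi_i,\chi(B-\varkappa)\psi_i\rangle+\varepsilon(R),
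$$
where $\varepsilon(R)\to0$ as $R\to\infty$ and $\varepsilon(R)$ is independent of $i$. Therefore $(\varkappa-\lambda)\limsup_i\|\chi\psi_i\|^2\le\varepsilon(R)$, and so
$$
\lim_{R\to\infty}\limsup_{i\to\infty}\|\chi_{Z,R}\psi_i\|=0.\tag{6}
$$
For $Z=\emptyset$ the cutoff has compact support, and (6) holds by Rellich's theorem. But (6) for all $Z$ contradicts (3), because $\|\psi_i\|=1$. ∎

## 4. The spectrum of a channel has no gaps

From now on fix a channel $(Z,\tau)$. Let $Y\subset\mathbb R^{3N}$ be the three-dimensional space of rigid translations of the cluster $Z$:
$$
Y=\{x:\ x_n=x_{n'}\text{ for }n,n'\in Z,\quad x_j=0\text{ for }j\notin Z\}.
$$
Write $x=(y,z)\in Y\oplus Y^\perp$, and let $q=-i\nabla_y$ be the $Y$-component of $p$. Up to constant factors, $y$ is the centroid of the cluster and $q$ is its total momentum. We use two facts.

* The potentials in $A_Z$ depend only on $z$.
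* $G_Z$ acts by constant spinor matrices and by orthogonal maps of $\mathbb R^{3N}$ that preserve $Y$ and $Y^\perp$.

By the first fact, the bounded operator $(1+|p|)^{-1/2}A_Z(1+|p|)^{-1/2}$ commutes with translations along $Y$, and hence with all bounded Borel functions of $q$. By the second, functions of $|q|$ commute with $G_Z$. They also commute with $\Lambda$. Consequently,
$$
\text{bounded Borel functions of }|q|\text{ preserve }\mathfrak H_{Z,\tau}\text{ and commute with }B_{Z,\tau}.\tag{7}
$$

**Lemma 2.** $\sigma(B_{Z,\tau})=[\inf\sigma(B_{Z,\tau}),\infty)$.

The idea is to take, among the states below a supposed gap, one of almost maximal momentum $|q|$. A small increase of its momentum would force it across the gap, but changes its energy only slightly.

*Proof.* Suppose that $\inf\sigma(B_{Z,\tau})<a<b$ and that $[a,b]$ contains no spectrum. Let $\mathfrak M\ne0$ be the spectral subspace for $(-\infty,a]$. By (H3) there is a constant $K$ with $\|\phi\|_+^2\le K\|\phi\|^2$ on $\mathfrak M$.

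Let $\phi\in\mathfrak M$ and $\rho>0$. By (7), $\phi'=1_{\{|q|>\rho\}}\phi$ also lies in $\mathfrak M$. Thus $\rho\|\phi'\|^2\le\|\phi'\|_+^2\le K\|\phi'\|^2$, and $\phi'=0$ if $\rho>K$. So there is a smallest number $r$ such that the Fourier transforms of all elements of $\mathfrak M$ vanish for $|q|>r$. Since $\mathfrak M\ne0$, we have $r>0$.

Let $0<\delta<1$. By (7) and the minimality of $r$, there is a unit vector $\phi\in\mathfrak M$ whose Fourier transform vanishes outside the shell $r/(1+\delta)<|q|\le r$. Define
$$
(Su)(y,z)=(1+\delta)^{3/2}u\big((1+\delta)y,z\big),\qquad \psi=\Lambda S\phi .
$$
The operator $S$ is unitary on $L^2$, has norm at most $\sqrt2$ on $H^{1/2}$, and commutes with $G_Z$. Hence $\psi\in\mathfrak H_{Z,\tau}\cap H^{1/2}$. The Fourier transform of $\psi$ vanishes for $|q|\le r$, so $\psi\perp\mathfrak M$. The spectral theorem gives
$$
\langle\psi,A_Z\psi\rangle\ge b\|\psi\|^2.\tag{8}
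$$

On the other hand, $S^{-1}F(p)S=F(p+\delta q)$ for every Fourier multiplier $F$. For $F=T$ and $F=\Lambda$, Lipschitz continuity yields
$$
\|(S^{-1}FS-F)\phi\|_+\le C\delta r\|\phi\|_+\le C\delta r\sqrt K .
$$
Since $\Lambda\phi=\phi$ and $S$ commutes with the potentials in $A_Z$, it follows that
$$
\|\psi-S\phi\|_+=O(\delta),\qquad
\langle S\phi,A_ZS\phi\rangle=\langle\phi,A_Z\phi\rangle+O(\delta).
$$
Thus $\|\psi\|=1+O(\delta)$ and, by (H1), $\langle\psi,A_Z\psi\rangle\le a+O(\delta)$. For small $\delta$ this contradicts (8). ∎

## 5. The spectrum of a channel lies in the spectrum of $B$

Translating the cluster would destroy its rotational symmetry. We move it instead by
$$
\phi_t=e^{-it|q|^2}\phi=e^{it\Delta_y}\phi .
$$
This evolution is unitary on $L^2$ and on $H^{1/2}$. It commutes with $G_Z$ and, by (7), with $B_{Z,\tau}$.

**Lemma 3.** *Let $\phi\in H^{1/2}$. As $t\to\infty$,*
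$$
\|I_Z\phi_t\|_-\to0,\qquad\text{and}\qquad
\langle\phi_t,\pi\phi_t\rangle\to0\quad\text{for every }\pi\in\Pi\setminus\Pi_Z .
$$

*Proof.* By (H1) and density we may assume $\phi\in C_c^\infty$. Take any $R\geq1$ such that $\phi$ is supported in $\{|z|\le R\}$. The evolution acts only on $y$, so $\phi_t$ is supported there too. Its kernel has modulus $(4\pi t)^{-3/2}$ and it commutes with derivatives. Hence $\phi_t$ and $\nabla\phi_t$ tend to zero uniformly.

We have $\chi_{Z,R}=1$ on $\{|z|\le R,\ |y|\ge7\sqrt N R\}$. So $(1-\chi_{Z,R})\phi_t$ is supported in a compact set independent of $t$, and therefore
$$
\phi_t-\chi_{Z,R}\phi_t\to0\quad\text{in }H^1 .
$$

With (H1) this gives $\limsup_t\|I_Z\phi_t\|_-\le\|I_Z\chi_{Z,R}\|_{+\to-}\|\phi\|_+$. Letting $R\to\infty$ and using (4) proves the first claim.

If $\pi\notin\Pi_Z$, then $\pi\chi_{Z,R}\pi^{-1}=\chi_{Z',R}$ with $Z'\ne Z$. Hence $\chi_{Z,R}\phi_t\perp\pi\chi_{Z,R}\phi_t$, which proves the second claim. ∎

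**Proof that $\sigma(B_{Z,\tau})\subset\sigma(B)$.** Let $\lambda\in\sigma(B_{Z,\tau})$ and $\varepsilon>0$. The spectral subspace of $B_{Z,\tau}$ for $[\lambda-\varepsilon,\lambda+\varepsilon]$ is nonzero and $G_Z$-invariant, so it contains a copy of $\tau$.

The projection $P^D$ is an integral of elements of $G_Z$. It therefore preserves each copy of $\tau$ and acts on all copies in the same way. This action is nonzero, because $P\mathfrak H_{Z,\tau}\ne0$. So there is a unit vector $\phi\in\operatorname{Dom}B_{Z,\tau}$ with
$$
P^D\phi=\phi,\qquad\|(B_{Z,\tau}-\lambda)\phi\|\le\varepsilon .
$$
Every $\phi_t$ has the same properties.

Recall that $\tau=D_1\otimes D_2\otimes E'$. Let $k$ be the multiplicity of $E'$ in the restriction of $E$ to $\Pi_Z$. Then $k\ge1$, since otherwise $P^E\mathfrak H_{Z,\tau}=0$. By Lemma 3,
$$
\|P\phi_t\|^2=\langle\phi_t,P^E\phi_t\rangle\ \longrightarrow\
\frac{\dim E}{|\Pi|}\Big\langle\phi,\sum_{\pi\in\Pi_Z}\overline{\xi_E(\pi)}\,\pi\phi\Big\rangle
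=k\,\frac{|\Pi_Z|\dim E}{|\Pi|\dim E'}=:\nu>0.\tag{9}
$$
To evaluate the sum, expand the restriction of $\xi_E$ in irreducible characters of $\Pi_Z$ and use the formula for the isotypic projections. Only $E'$ contributes, because $\phi$ is of type $E'$. Note that $\nu$ is independent of $\varepsilon$.

Suppose that $d=\operatorname{dist}(\lambda,\sigma(B))>0$, and put $u_t=(B-\lambda)^{-1}P\phi_t$. Then $\|u_t\|\le1/d$ and $\|Bu_t\|\le1+|\lambda|/d$, so $u_t$ is bounded in $H^{1/2}$ by (H3). Since $u_t,\phi_t\in\mathfrak H$, (2) gives
$$
\|P\phi_t\|^2=\langle(B-\lambda)u_t,\phi_t\rangle=\langle u_t,(A-\lambda)\phi_t\rangle
=\langle u_t,(B_{Z,\tau}-\lambda)\phi_t\rangle+\langle u_t,I_Z\phi_t\rangle .
$$
Let $t\to\infty$. By (9) and Lemma 3 we obtain $\nu\le\varepsilon/d$, which is false for small $\varepsilon$. Hence $\lambda\in\sigma(B)$. ∎

**End of the proof of the Theorem.** By Lemma 2 and the inclusion just proved, $\sigma(B)$ contains $[\inf\sigma(B_{Z,\tau}),\infty)$ for every channel. It therefore contains $(\varkappa,\infty)$. Since $B$ is bounded below, $\varkappa$ is finite. Every point of $[\varkappa,\infty)$ is an accumulation point of $\sigma(B)$, and so belongs to $\sigma_{\rm ess}(B)$. Section 3 gives the reverse inclusion. ∎

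## 6. Two remarks

1. The hypotheses are strictly weaker than those of [9]. Take $U_{nj}=0$ and $V_n(x)=|x^1|^{-1/2}1_{\{|x|<1\}}$, where $x^1$ is the first coordinate of $x\in\mathbb R^3$. Then (H1) follows from Hölder's inequality and the embedding $H^{1/2}(\mathbb R)\subset L^6(\mathbb R)$. Hypotheses (H2) and (H3) hold because $V_n$ is compactly supported and nonnegative. But $V_n\notin L^2_{\rm loc}$.

2. Beyond (H1)–(H3) and the symmetries, we used only that $T$ and $\Lambda$ are Hermitian Fourier multipliers with Lipschitz symbols, and that $\Lambda$ is a projection. The proof therefore applies unchanged to $\Lambda=1$ and $T=\sum_n\sqrt{p_n^2+m_n^2}$. This is the Chandrasekhar case mentioned in the introduction of [9].
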